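# Density of Elliptic Solutions and Instability of Quasiperiodic Solutions of the Fibre Optics Coupled Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearly polarised waves of a weakly birefringent fibre, whose profiles are the trajectories of the integrable "1:2:1" quartic potential. For every nonzero birefringence and every propagation constant, elliptic solutions are shown to be dense in the phase space. In small regions of generic levels of the integrals, the number of elliptic levels of order at most $X$ is asymptotic to an explicit multiple of $X^2\log X$. We then prove that every bounded wave whose direction of polarisation varies is linearly and nonlinearly unstable when cross-phase modulation exceeds self-phase modulation. This covers periodic, quasiperiodic and solitary waves of any amplitude. For periodic waves the growth rate is bounded below explicitly.

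## 1 Introduction

The circularly polarised components $A,B$ of light in a weakly birefringent fibre obey

$$
\begin{aligned}
iA_Z+\tfrac12A_{TT}+\sigma B+(|A|^2+\gamma|B|^2)A&=0,\\
iB_Z+\tfrac12B_{TT}+\sigma A+(|B|^2+\gamma|A|^2)B&=0,
\end{aligned}\tag{1.1}
$$

with $\gamma=2$ for silica. Put $A,B=(\psi_1\pm i\psi_2)/\sqrt2$, $z=(\gamma+1)Z/2$ and $t=\sqrt{\gamma+1}\,T$. Then (1.1) takes the form

$$
i\psi_z+\psi_{tt}-D\psi+\varepsilon\left[(1-\kappa)|\psi|^2\psi+\kappa(\psi\cdot\psi)\bar\psi\right]=0,\qquad \psi\in\mathbb C^d, \tag{1.2}
$$

where $\psi\cdot\psi=\sum\psi_j^2$ and

$$
d=2,\quad \varepsilon=1,\quad D=\mathrm{diag}(-\Omega_0,\Omega_0),\quad \Omega_0=\frac{2\sigma}{\gamma+1},\quad \kappa=\frac{\gamma-1}{\gamma+1}.
$$

In discussing stability we also allow any $d\ge2$, any real diagonal $D$, and $\varepsilon=-1$, which describes normal dispersion. A wave $\psi=e^{i\Omega z}q(t)$ with real $q$ solves (1.2) when

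$$
q''+\varepsilon|q|^2q=(\Omega+D)q. \tag{1.3}
$$

Solitary solutions of (1.3) were found in [1] and elliptic ones in [2]. Christiansen, Eilbeck, Enolskii and Kostov [3] gave the general solution in theta functions of genus two. They also constructed elliptic solutions from the Treibich–Verdier potentials, and extended this construction to the Manakov system in [4]. Each of their two-gap families is tied to $\Omega/\Omega_0$ by a dispersion relation, and some candidates have real poles. Two questions remain: how many real, finite elliptic solutions does a given fibre carry, and can any of these waves propagate stably?

The condition for a two-gap potential to be elliptic is due to Enolskii and Eilbeck [5], and many examples are known [6]. Density theorems were obtained by Colombo, Pirola and Previato [7], and by Abenda [8] for real geodesics on ellipsoids. In those theorems the parameters of the problem are free to vary. Fixing $\Omega$ and $\Omega_0$ confines the spectral curve to a hypersurface in the moduli space, where density in the ambient space gives no information. Theorem 1 proves density, with an asymptotic count, for every $\Omega$ and every $\Omega_0\ne0$.

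Stability has been analysed for waves of fixed polarisation [9, 10], for incoherently coupled solitons [11], and for the solitons of the Manakov case $\gamma=1$ [12]. Rotating solitary waves have been studied numerically [13]. We know of no theorem covering the two-component waves of [3] in the nonintegrable equation (1.1). Theorem 2 shows that all of them are unstable for every $\gamma>1$.

Section 2 recalls the spectral curve, and Section 3 treats the elliptic solutions. Section 4 derives a variational test for instability. Section 5 applies it, first to periodic and then to general waves.

## 2 The spectral curve

In Sections 2 and 3 we take $d=2$, $\varepsilon=1$ and $\Omega_0\neq0$. All real solutions of (1.3) are then bounded, by conservation of energy. We recall the separation of variables used in [3].

Put $E_j=-\Omega-D_j$, with the components numbered so that $E_1<E_2$, and define

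$$
U(E,t)=(E-E_1)(E-E_2)-\tfrac12q_1^2(E-E_2)-\tfrac12q_2^2(E-E_1)=(E-\mu_1)(E-\mu_2). \tag{2.1}
$$

Primes denote derivatives in $t$. By (1.3), $U'''+4(E+|q|^2)U'+2(|q|^2)'U=0$. Therefore

$$
R(E)=\tfrac12UU''-\tfrac14U'^2+(E+|q|^2)U^2
$$

is independent of $t$. It vanishes at $E_1$ and $E_2$, and comparison of the leading coefficients gives

$$
R(E)=(E-E_1)(E-E_2)\left(E^3-(E_1+E_2)E^2+h_1E+h_2\right). \tag{2.2}
$$

The integrals $h=(h_1,h_2)$ are polynomials in $(q,q')$. They are independent, because the value of the cubic at $E_j$ begins with the terms $\pm\frac12(E_2-E_1)(q_j'^2+E_jq_j^2)$. We also have

$$
R(\mu_k)=-\tfrac14U'(\mu_k,t)^2. \tag{2.3}
$$

Let $\mathcal V\subset\mathbb R^4$ be the set of initial data at which $h$ is a submersion, $R$ has simple roots, and $U$ and $R$ have no common root. Each condition fails on a proper algebraic subset. For the last one this follows from (2.3), since $U'$ can be any linear polynomial when $q_1q_2\ne0$. Thus $\mathcal V$ is open and dense, and $\mathcal O=h(\mathcal V)$ is open in $\mathbb R^2$.

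On $\mathcal V$ we have $U(E_1)>0>U(E_2)$, so $E_1<\mu_1<E_2<\mu_2$. Since $R(\mu_k)<0$, the polynomial $R$ has the root $E_1$, at least two roots between $\mu_1$ and $\mu_2$, and a root beyond $\mu_2$. All five roots $e_0<\dots<e_4$ are therefore real.

Consider the curve $y^2=-R(E)$, of genus two, with the differential $\eta=dE/y$ and the points $P_k=(\mu_k,-\frac12U'(\mu_k,t))$. From $U'(\mu_1,t)=-\mu_1'(\mu_1-\mu_2)$ and its analogue for $\mu_2$ we obtain

$$
\sum_k\int^{P_k}\eta=\text{const},\qquad \sum_k\int^{P_k}E\eta=2t+\text{const}. \tag{2.4}
$$

We use two classical consequences of (2.4), given in [3, 14, 15]. Each $q_j$ is a constant multiple of a quotient of theta functions with half-integer characteristics, restricted to the line (2.4). On the same line, $|q|^2=2\,\partial_t^2\log\theta+\text{const}$.

## 3 Elliptic solutions at fixed parameters

### 3.1 Reduction to elliptic functions

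We put the reduction condition of [5] into a real form. Define

$$
\alpha_j=\int_{e_{j-1}}^{e_j}\frac{dE}{\sqrt{|R(E)|}}\quad(j=1,\dots,4),\qquad \rho_1=\frac{\alpha_1}{\alpha_3},\qquad \rho_2=\frac{\alpha_4}{\alpha_2}. \tag{3.1}
$$

The map $\rho=(\rho_1,\rho_2)$ is real analytic on $\mathcal O$. Integration of $\eta$ along the upper side of the real axis shows that $0<\rho_j<1$. Geometrically, $\int\eta$ maps the upper half plane onto an L-shaped polygon, four of whose sides have lengths $\alpha_j$.

The cycles $c_j$ lying over $[e_{j-1},e_j]$ form a homology basis. Orient them so that $\oint_{c_j}\eta=2i^j\alpha_j$. Then $c_j\cdot c_{j+1}=1$, and nonadjacent cycles are disjoint.

The squares $q_1^2,q_2^2$ determine $U$ and hence the divisor $P_1+P_2$. By (2.4), their common complex periods are exactly the numbers

$$
\tfrac12\oint_cE\eta,\qquad\text{where } c \text{ is an integer cycle with }\oint_c\eta=0 .
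$$

Under such a period the theta quotients $q_j$ change at most by a sign. So the solution is elliptic precisely when these cycles form a group of rank two.

The periods of $\eta$ over $c_1,c_3$ are imaginary, and those over $c_2,c_4$ are real. Hence **the solution is elliptic if and only if $\rho_1$ and $\rho_2$ are both rational.** If $\rho_j=m_j/n_j$ in lowest terms, the group is generated by $n_1c_1+m_1c_3$ and $m_2c_2+n_2c_4$.

The intersection form is the Chern class of the theta divisor. The number of zeros of $\theta$ in a period cell is therefore the intersection number of the two generators,

$$
N=m_1n_2+m_2n_1-m_1m_2=n_1n_2\,\Delta(\rho),\qquad \Delta(\rho)=\rho_1+\rho_2-\rho_1\rho_2>0. \tag{3.2}
$$

Thus $-|q|^2=2\sum_{i=1}^N\wp(t-t_i)+\text{const}$, and we call $N$ the order of the solution. The elliptic two-gap solutions exhibited in [3] have orders $3$ and $4$. Ellipticity and order depend only on the level $h$.

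### 3.2 Density

**Theorem 1.** *Fix any $\Omega$ and any $\Omega_0\ne0$.*

*(a) The Jacobian of $\rho$ vanishes only on a nowhere dense analytic subset of $\mathcal O$. The initial data of elliptic solutions of (1.3) are dense in $\mathbb R^4$.*

*(b) Let $W\subset\mathcal O$ be a compact Jordan measurable set of positive area on which this Jacobian does not vanish. As $X\to\infty$, the number of elliptic levels $h\in W$ of order at most $X$ is asymptotic to*

$$
\frac{18}{\pi^4}\,X^2\log X\int_W\frac{|d\rho_1\wedge d\rho_2|}{(\rho_1+\rho_2-\rho_1\rho_2)^2}. \tag{3.3}
$$

The differential $\eta$ has a double zero at $E=\infty$. Let $\mathcal M$ be the moduli space of genus two curves equipped with such a differential, up to scale. It is the three-dimensional space of five distinct points of $\mathbb C$ modulo affine maps.

We use the following standard facts. The four periods are local coordinates for differentials with a double zero. The group $GL_2^+(\mathbb R)$ acts on these differentials through the real and imaginary parts of the periods. The image in $\mathcal M$ of the orbit of $\eta$ is the image of the holomorphic map

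$$
g:\{\operatorname{Im}\tau>0\}\to\mathcal M,\qquad g(\tau)=[\operatorname{Re}\eta+\tau\operatorname{Im}\eta].
$$

We also need McMullen's theorem [16]: *this image is dense in $\mathcal M$ unless $\eta$ is an eigenform for real multiplication, and the eigenforms lie on countably many algebraic curves in $\mathcal M$.*

To prove (a), let $h$ be complex in (2.2). Away from the discriminant this defines an algebraic map $\Pi$ from $\mathbb C^2$ to $\mathcal M$. An affine equivalence between two members of the family is determined by the two roots that it sends to $E_1$ and $E_2$. So $\Pi$ is at most twenty-to-one. The Zariski closure $Y$ of its image is a surface, and in particular $Y\ne\mathcal M$.

Suppose that the Jacobian of $\rho$ vanishes on an open set. By the constant rank theorem, a smaller open set $\mathcal O'$ is filled by arcs on which $\rho$ is constant. The preimages under $\Pi$ of the curves of eigenforms have complex dimension at most one, so they meet $\mathcal O'$ in a null set. Choose $h^0\in\mathcal O'$ outside them, and let $g$ be the corresponding map.

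Along the arc through $h^0$, the two real periods of $\eta$ are multiplied by a common factor $s$, and the two imaginary periods by a common factor $s'$. Hence $\Pi(h)=g(is'/s)$ near $h^0$ on this arc. The ratio $s'/s$ is not constant, because $\Pi$ is finite-to-one.

The analytic set $g^{-1}(Y)$ thus contains an interval, and so it is the whole upper half plane. The image of $g$ then lies in $Y$ and is not dense, which contradicts McMullen's theorem.

It follows that $\rho$ is a local diffeomorphism on a dense open subset of $\mathcal O$. The levels with rational $\rho$ are therefore dense in $\mathcal O$. Since $h$ is an open map on $\mathcal V$, their preimage is dense in $\mathcal V$, and hence in $\mathbb R^4$. This proves (a).

### 3.3 The number of elliptic solutions

Let $\varphi$ be Euler's function and $\sigma_0$ the number of divisors. An interval $J\subset(0,1)$ contains $|J|\varphi(n)+O(\sigma_0(n))$ reduced fractions with denominator $n$. The number of rational points of a rectangle $J_1\times J_2$ with $n_1n_2\le x$ is therefore

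$$
|J_1||J_2|\sum_{n_1n_2\le x}\varphi(n_1)\varphi(n_2)+O\Big(\sum_{n_1n_2\le x}\sigma_0(n_1)n_2\Big)
=\frac{18}{\pi^4}|J_1||J_2|\,x^2\log x+O(x^2). \tag{3.4}
$$

Here we have used the estimates

$$
\sum_{n\le x}\varphi(n)=\frac{3x^2}{\pi^2}+O(x^{3/2}),\qquad \sum_{n\le x}\frac{\varphi(n)}{n^2}=\frac6{\pi^2}\log x+O(1).
$$

Divide $W$ into finitely many Jordan measurable pieces, on a neighbourhood of each of which $\rho$ is a diffeomorphism. By (3.2), the condition $N\le X$ reads $n_1n_2\le X/\Delta(\rho)$. Approximate the image of each piece from inside and outside by small rectangles. On each rectangle apply (3.4), with $\Delta$ replaced by its maximum and by its minimum. As $X\to\infty$, the resulting bounds become lower and upper Riemann sums for (3.3). This proves (b).

## 4 The linearised equations

We now take $\kappa>0$, with $d$, $D$ and $\varepsilon=\pm1$ arbitrary. Let $q\not\equiv0$ be a bounded real solution of (1.3). It is analytic, its zeros are isolated, and all its derivatives are bounded. We work in $L^2(\mathbb R)$, or in $L^2$ of one period when $q$ is periodic.

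Write $r=|q|$. Let $P=qq^{\mathsf T}/r^2$ be the pointwise projection onto $q$, and put $P^\perp=1-P$. Substituting $\psi=e^{i\Omega z}(q+u+iv)$ in (1.2) and keeping the linear terms, we find $u_z=L_-v$ and $v_z=-L_+u$, where

$$
L_0=-\partial_t^2+\Omega+D-\varepsilon r^2,\qquad L_+=L_0-2\varepsilon r^2P,\qquad L_-=L_0+2\varepsilon\kappa r^2P^\perp . \tag{4.1}
$$

Introduce

$$
G=r^2(P+\kappa P^\perp),\qquad S=P-P^\perp,\qquad K=\varepsilon L_0-GS .
$$

The matrix $G$ is bounded and nonnegative, and this is where $\kappa>0$ enters. The reflection $S$ commutes with $G$. The operator $K$ is self-adjoint on $H^2$, and $\varepsilon L_\pm=K\mp G$. In the variables $x=u+\varepsilon v$ and $y=u-\varepsilon v$, the linearised flow has the generator

$$
\mathcal A=\begin{pmatrix}G&-K\\K&-G\end{pmatrix}.
$$

### 4.1 A variational test

Real growing modes are usually detected by comparing indices or spectral bands of $L_\pm$ [17]. We instead eliminate $y$ and follow the bottom of the spectrum of the reduced operator as a parameter varies, a device used for other equations in [18]. For $\lambda>0$ and $x\in H^2$ put

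$$
s_\lambda[x]=\|(\lambda+G)^{-1/2}Kx\|^2+\langle(\lambda-G)x,x\rangle .
$$

**Lemma.** *If $s_{\lambda_0}[x]<0$ for some $x$ and some $\lambda_0>0$, then $\mathcal A$ has a real approximate eigenvalue in $(\lambda_0,\|G\|]$.*

Let $m(\lambda)$ be the infimum of $s_\lambda$ over unit vectors, and put

$$
\tilde m(\lambda)=m(\lambda)-\lambda+\|G\|=\inf_{\|x\|=1}\left\{\|(\lambda+G)^{-1/2}Kx\|^2+\langle(\|G\|-G)x,x\rangle\right\}\ge0 .
$$

For $\lambda<\lambda'$ we have $(\lambda'+G)^{-1}\le(\lambda+G)^{-1}\le(\lambda'/\lambda)(\lambda'+G)^{-1}$. It follows that $\tilde m(\lambda')\le\tilde m(\lambda)\le(\lambda'/\lambda)\tilde m(\lambda')$, so $m$ is continuous. Since $m(\lambda_0)<0$ and $m(\lambda)\ge\lambda-\|G\|$, the function $m$ vanishes at some $\lambda\in(\lambda_0,\|G\|]$.

The form $s_\lambda$ is closed. Its self-adjoint operator is $M_\lambda=K(\lambda+G)^{-1}K+\lambda-G$, defined on those $x\in H^2$ for which $(\lambda+G)^{-1}Kx\in H^2$. Zero is the bottom of its spectrum, so there are unit vectors $x_k$ with $M_\lambda x_k\to0$. Taking $y_k=(\lambda+G)^{-1}Kx_k$ gives $(\mathcal A-\lambda)(x_k,y_k)=(-M_\lambda x_k,0)\to0$. This proves the Lemma.

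To use it, write $Kx=(\varepsilon L_0+\lambda S)x-(\lambda+G)Sx$ and expand the square. Since $S^2=1$, we obtain for real $x$ the identity

$$
s_\lambda[x]=\|(\lambda+G)^{-1/2}(\varepsilon L_0+\lambda S)x\|^2-2\varepsilon\langle Sx,L_0x\rangle . \tag{4.2}
$$

### 4.2 Trial functions

We say that $q$ has *fixed polarisation* if it is a scalar function times a constant vector. Suppose that it does not. Then some ratio $q_j^2/r^2$ is nonconstant. Otherwise $q/r$ would be constant on an interval, and analyticity would fix the polarisation everywhere.

For this $j$, let $C$ be the diagonal matrix with entry $1$ in position $j$ and $-1$ in the other positions. Put

$$
f=\frac{q\cdot Cq}{r^2}.
$$

Being a bounded quotient of analytic functions, $f$ is analytic. It is nonconstant, and it satisfies $|f|\le1$ and $r|f'|\le2|q'|$.

The operator $L_0$ is diagonal and annihilates $q$, so it annihilates $Cq$ as well. We take

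$$
x=\chi\,Cq+k\,q, \tag{4.3}
$$

where $\chi$ and $k$ are smooth real functions, either compactly supported or periodic. Then

$$
L_0x=-(\chi''C+k'')q-2(\chi'C+k')q'. \tag{4.4}
$$

Moreover $Px=(\chi f+k)q$ and $P^\perp x=\chi(C-f)q$. By the symmetry of $L_0$,

$$
\langle Sx,L_0x\rangle=\langle Px,L_0Px\rangle-\langle P^\perp x,L_0P^\perp x\rangle .
$$

On a vector with components $g_lq_l$, the quadratic form of $L_0$ equals $\sum_l\int q_l^2g_l'^2\,dt$, by integration by parts. We also have $\sum_lq_l^2(C_{ll}-f)=0$ and $\sum_lq_l^2(C_{ll}-f)^2=r^2(1-f^2)$. These relations give

$$
\langle Sx,L_0x\rangle=\int r^2\left\{[(\chi f+k)']^2-\chi^2f'^2-(1-f^2)\chi'^2\right\}dt. \tag{4.5}
$$

## 5 Unstable waves

**Theorem 2.** *Let $\kappa>0$, and let $q$ be a bounded real solution of (1.3) whose polarisation is not fixed.*

*(a) If $q$ is periodic, then $\mathcal A$ has a positive eigenvalue, bounded below by (5.2), with an eigenfunction of the same period.*

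*(b) In every case, $\mathcal A$ has a positive real point in its spectrum on $L^2(\mathbb R)$.*

*(c) Let $\|\cdot\|_1$ be the norm of $H^1(\mathbb R)$, or of periodic $H^1$ in case (a). There are $\omega,\delta_0>0$ with the following property. For every large integer $M$, equation (1.2) has a solution on $0\le z\le M$ such that*

$$
\|\psi(0)-q\|_1\le e^{-\omega M},\qquad \|e^{-i\Omega M}\psi(M)-q_*\|_1\ge\delta_0
$$

*for every real or complex standing wave profile $q_*$ with propagation constant $\Omega$. The initial perturbation is smooth, and on the line it has compact support.*

The profiles $q_*$ include all translates and phase rotations of $q$. If $d=2$ and $\sigma\neq0$, fixed polarisation forces one component to vanish identically. The theorem therefore applies to every real solution with two nonzero components. These include the solitary waves of [1], the elliptic and theta-functional waves of [2, 3], and the waves of Theorem 1.

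### 5.1 Periodic waves

Define the following integrals over one period:

$$
I_0=\int\left(f^2+\frac{1-f^2}{\kappa}\right)dt,\qquad I_1=\int r^2f'^2\,dt,\qquad I_2=\int|G^{-1/2}L_0(fq)|^2\,dt . \tag{5.1}
$$

Clearly $I_0,I_1>0$. To see that $I_2$ is finite, suppose $q(t_0)=0$. By uniqueness for (1.3), this zero is simple and $q$ is odd about $t_0$. Hence $f'(t_0)=0$, and $L_0(fq)=-f''q-2f'q'=O(r)$ near $t_0$.

In (4.3) take $\chi=\beta_2$ and $k=(\beta_1-\beta_2)f$. Here $0\le\beta\le1$, and $(\beta_1,\beta_2)$ is $(1,\beta)$ for $\varepsilon=1$ and $(\beta,1)$ for $\varepsilon=-1$. Equations (4.4) and (4.5) give

$$
\varepsilon L_0x=(1-\beta)L_0(fq),\qquad \varepsilon\langle Sx,L_0x\rangle=(1-\beta^2)I_1 .
$$

Also $\|G^{-1/2}x\|^2\le I_0$. Since $(\lambda+G)^{-1}\le G^{-1}$ almost everywhere, (4.2) yields

$$
s_\lambda[x]\le\left((1-\beta)\sqrt{I_2}+\lambda\sqrt{I_0}\right)^2-2(1-\beta^2)I_1 .
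$$

The right side is negative when $\lambda\sqrt{I_0}<\sqrt{2(1-\beta^2)I_1}+\beta\sqrt{I_2}-\sqrt{I_2}$. We maximise over $\beta$ and apply the Lemma. On the circle $\mathcal A$ has compact resolvent, so it has a real eigenvalue

$$
\lambda\ \ge\ \frac{\sqrt{I_2+2I_1}-\sqrt{I_2}}{\sqrt{I_0}}\ >\ 0. \tag{5.2}
$$

This proves (a).

For the fibre, write $q=r(\cos\vartheta,\sin\vartheta)$, so that we may take $f=\cos2\vartheta$. Equation (1.3) gives $(r^2\vartheta')'=\Omega_0r^2\sin2\vartheta$, and the integrals become

$$
\begin{aligned}
I_0&=\int\left(\cos^22\vartheta+\kappa^{-1}\sin^22\vartheta\right)dt,\qquad I_1=4\int r^2\vartheta'^2\sin^22\vartheta\,dt,\\
I_2&=4\int\left[\left(\Omega_0\sin^22\vartheta+2\vartheta'^2\cos2\vartheta\right)^2+4\kappa^{-1}\vartheta'^4\sin^22\vartheta\right]dt .
\end{aligned}
$$

### 5.2 Quasiperiodic and solitary waves

On the line the trial function must be cut off. We do this without any assumption on the behaviour of $q$ at infinity.

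The analytic function $r^2f'$ is not constant. Indeed, a zero constant would make $f$ constant, and a nonzero constant would make $f$ unbounded. We can therefore choose a smooth function $b$, compactly supported where $q\neq0$, with

$$
\int r^2f'b'\,dt=1 .
$$

Let $\chi_0$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $\ell$ and a fixed real $\nu$, use (4.3) with

$$
\chi(t)=\chi_0(t/\ell),\qquad k=\nu b+k_\ell,\qquad k_\ell(t)=-\chi_0(t/2\ell)\int_0^t\chi'(s)f(s)\,ds .
$$

The function $k_\ell$ is bounded uniformly in $\ell$ and is supported in $\ell\le|t|\le4\ell$. Both $k_\ell'$ and $rk_\ell''$ are $O(1/\ell)$, the latter because $rf'$ is bounded.

On $|t|\le2\ell$ we have $(\chi f+k)'=\chi f'+\nu b'$. Outside this interval $\chi=0$ and $(\chi f+k)'=k_\ell'$. So (4.5) gives

$$
\langle Sx,L_0x\rangle=2\nu+\nu^2\int r^2b'^2\,dt+O(1/\ell). \tag{5.3}
$$

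By (4.4), $L_0x$ differs from $\nu L_0(bq)$ by a function of size $O(1/\ell)$ supported in $|t|\le4\ell$. This remainder has norm $O(\ell^{-1/2})$. Further, $|x|\le cr$ and $G\ge\min(1,\kappa)r^2$, so $\|G^{-1/2}x\|=O(\ell^{1/2})$.

We use $(\lambda+G)^{-1}\le\lambda^{-1}$ on the remainder, and $(\lambda+G)^{-1}\le G^{-1}$ on the other terms. This gives

$$
\|(\lambda+G)^{-1/2}(\varepsilon L_0+\lambda S)x\|\le|\nu|\,\|G^{-1/2}L_0(bq)\|+O(\lambda^{-1/2}\ell^{-1/2})+O(\lambda\ell^{1/2}). \tag{5.4}
$$

Choose $\lambda=\ell^{-2/3}$. Both error terms in (5.4) are then $O(\ell^{-1/6})$. From (4.2), (5.3) and (5.4),

$$
\limsup_{\ell\to\infty}s_\lambda[x]\le c\,\nu^2-4\varepsilon\nu,
$$

with $c$ independent of $\nu$. The right side is negative for small $\nu$ of the sign of $\varepsilon$. The Lemma now proves (b).

### 5.3 Nonlinear instability

We follow the method of Shatah and Strauss [19], and add a step that excludes all other standing waves. The perturbation $w=e^{-i\Omega z}\psi-q$ satisfies $w_z=\mathcal Aw+F(w)$ in the real Banach space $H^1$, with $\mathcal A$ written in the variable $w$. On the unit ball, $F$ is Lipschitz and $\|F(w)\|_1\le c\|w\|_1^2$. The operator $\mathcal A$ generates a group on $H^1$.

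Let $\lambda>0$ be the approximate eigenvalue found above. For large real $\mu$, the resolvent $(\mathcal A-\mu)^{-1}$ maps $L^2$ boundedly into $H^2$. Applied to approximate eigenvectors, it shows that $\lambda$ is also an approximate eigenvalue on $H^1$. Hence the spectral radius $e^\omega$ of $e^{\mathcal A}$ on the complexification of $H^1$ has $\omega\ge\lambda$. We also have $\|e^{z\mathcal A}\|\le ce^{3\omega z/2}$ for $z\ge0$.

A spectral point $\zeta$ of $e^{\mathcal A}$ with $|\zeta|=e^\omega$ lies on the boundary of the spectrum, so it is an approximate eigenvalue. Given $M$, choose a unit vector $v$ with $\|e^{j\mathcal A}v-\zeta^jv\|_1<1/2$ for $j=0,\dots,M$. By density we may take $v$ smooth and compactly supported. Either its real or its imaginary part, which we call $v_0$, satisfies

$$
\|e^{z\mathcal A}v_0\|_1\le c_1e^{\omega z}\quad(0\le z\le M),\qquad \|e^{M\mathcal A}v_0\|_1\ge\tfrac14e^{\omega M},
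$$

with $c_1\ge1$ independent of $M$.

Take $w(0)=\delta e^{-\omega M}v_0$, where $2c_1\delta\le1/2$. As long as $z\le M$ and $\|w(z)\|_1\le2c_1\delta e^{\omega(z-M)}$, Duhamel's formula gives

$$
\|w(z)-e^{z\mathcal A}w(0)\|_1\le c_2\delta^2e^{2\omega(z-M)},
$$

with $c_2$ independent of $M$ and $\delta$. Fix $\delta$ so that also $c_2\delta\le1/8$. The assumed bound then persists up to $z=M$, and $\|w(M)\|_1\ge\delta/8$.

Fix $m$ with $2c_1e^{-\omega m}\le1/16$, and let $M\ge m$. Then $\|w(M-m)\|_1\le\delta/16$, and so

$$
\|w(M)-w(M-m)\|_1\ge\delta/16 .
$$

Suppose that $w(M)$ lies within $\delta_0\le1/2$ of a stationary solution $w_*=q_*-q$. Gronwall's inequality, applied backwards on $[M-m,M]$, gives $\|w(M-m)-w_*\|_1\le c_3\delta_0$, with $c_3$ independent of $M$ and $w_*$. This is impossible when $(1+c_3)\delta_0<\delta/16$, which proves (c).

### 5.4 The remaining waves and the condition on $\kappa$

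A wave of fixed polarisation solves the scalar nonlinear Schrödinger equation, which is an invariant reduction of (1.2). For $\varepsilon=1$ its nonzero real profiles are the constant, dn, cn and sech waves. The first three are spectrally unstable already in the scalar equation [20].

Together with Theorem 2 this gives the following conclusion for (1.1) with $\gamma>1$ and $\sigma\ne0$. **A nonzero wave with real profile can be spectrally stable only if it is a single sech soliton polarised along an axis of the fibre.** The stability of these solitons is studied in [9].

Theorem 2 fails for every $\kappa\le0$. At $\kappa=0$ the matrix $D$ can be removed by phase rotations, and the two-component solitons are spectrally stable [12].

For $\kappa<0$ take $d=2$, $\varepsilon=-1$, $D=0$ and $q=r(\cos at,\sin at)$, with $r,a$ nonzero constants and $\Omega=-r^2-a^2$. In the frame rotating with $q$, the operators $L_+$ and $L_-$ have the Fourier symbols

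$$
\begin{pmatrix}\xi^2+2r^2&2ia\xi\\-2ia\xi&\xi^2\end{pmatrix},\qquad
\begin{pmatrix}\xi^2&2ia\xi\\-2ia\xi&\xi^2+2|\kappa|r^2\end{pmatrix}.
$$

Both are nonnegative when $2a^2\le\min(1,|\kappa|)\,r^2$. Their product then has nonnegative eigenvalues, so the spectrum of $\mathcal A$ is purely imaginary. We do not determine which waves are stable in the range $\kappa<0$.
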